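# OPTIMAL BOUNDS FOR DISJOINT FERRERS DIMENSION, AND AN EXACT DESCRIPTION OF CATCH LEAFAGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Sen, and West placed the leafage of a digraph in a string of inequalities that begins with Ferrers dimension. We show that the largest disjoint Ferrers dimension of an $n$-vertex digraph of Ferrers dimension 2 has order exactly $n^{1/3}$, and that it is $o(\sqrt n)$ for any fixed Ferrers dimension. We also replace their upper bound on catch leafage by an equality, which yields a polynomial-time algorithm.

## 1. INTRODUCTION

A *subtree representation* of a digraph $D$ (loops allowed) gives each vertex $v$ two subtrees $S_v,T_v$ of a host tree, so that $uv$ is an edge exactly when $S_u$ meets $T_v$. The *leafage* $l(D)$ is the least number of leaves in such a host. The *catch leafage* $l^*(D)$ is the least number when each $T_v$ must be a single vertex. Let $P(D)$ be the poset of the distinct predecessor sets $\{u: uv\in E(D)\}$ under inclusion. Its *width* $w(P(D))$ and *height* $h(P(D))$ are the largest sizes of an antichain and of a chain.

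We call $D$ a *Ferrers digraph* when $P(D)$ is a chain. The *Ferrers dimension* $f(D)$ is the least number of Ferrers digraphs with union $\overline D$, the complement of $D$ in $V(D)\times V(D)$. Requiring them to be pairwise disjoint gives the *disjoint Ferrers dimension* $f^*(D)$. The digraphs with $f^*(D)\le2$ are the interval digraphs [11].

For $n$-vertex digraphs other than Ferrers digraphs, Lin, Sen, and West [7] proved
$$f(D)\le f^*(D)\le l(D)\le l^*(D)\le w(P(D))\le n,$$
and they showed that each gap is unbounded. For every inequality but the first, their examples have the left side at most 3 and the right side at least $n-1$. The size of the first gap remained undetermined.

Let $g_d(n)$ be the maximum of $f^*(D)$ over $n$-vertex digraphs with $f(D)\le d$. The results of [7] give $\Omega(\log n/\log\log n)\le g_2(n)\le n$. Partitions into Ferrers graphs have since been studied for complete graphs [3] and for bipartite graphs [8], but we know of no improvement to either bound. Our main result is that, for all $n\ge2$,
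$$n^{1/3}<g_2(n)\le 27\,n^{1/3}.$$

The upper bound comes from a companion to the width bound in the string above. When $f(D)\le2$, we prove
$$f^*(D)\le\min\left\{w(P(D)),\ 52\sqrt{h(P(D))}\right\}.$$
This is best possible up to a constant factor for every prescribed width and height. The method also gives $g_d(n)=O(n^{1/2-\varepsilon_d})$ for each fixed $d$, with $\varepsilon_d>0$. Thus the first gap, unlike the others, cannot be linear while its smaller side stays bounded. We do not determine the exponent for $d\ge3$.

At the other end of the string, equality in $l^*(D)\le w(P(D))$ was proved in [7] when $P(D)$ has a unique maximal element, and the complexity of recognizing bounded catch leafage was left open. With no hypothesis on maximal elements, we show that $l^*(D)$ equals the leafage, in the sense of [6], of an explicit chordal graph with at most $2n$ vertices. By the algorithm of Habib and Stacho [4], catch leafage is therefore computable in polynomial time. We do not address the corresponding complexity questions for $f^*$ and $l$.

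## 2. CROSSED PAIRS AND THE LOWER BOUND

It is convenient to allow rectangular matrices. A *relation* is a subset $X$ of $R\times K$, where $R$ is a finite set of rows and $K$ is a finite set of columns. For a digraph, $R$ and $K$ are separate copies of the vertex set. For a column $v$, put $X(v)=\{u:(u,v)\in X\}$.

The relation $X$ is *Ferrers* if the sets $X(v)$ are linearly ordered by inclusion. Equivalently, whenever $X$ contains $(u,v)$ and $(u',v')$, it contains $(u,v')$ or $(u',v)$. This property is preserved by passing to a submatrix, by duplicating rows or columns, and by adding empty rows or columns.

We regard a partition of $\overline D$ into Ferrers relations as a coloring of the 0's in the adjacency matrix. Following [7], two colors are *crossed* if some row contains both and some column contains both. It was shown there that a $c$-coloring for the identity matrix of order at least $3c!/2$ has a crossed pair. The rank bound for partitions into rectangles, familiar from communication complexity [9], reduces this order to $2c$.

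**LEMMA 1.** *If $c\ge1$ and $m\ge2c$, then any partition of the 0's of the $m$ by $m$ identity matrix into at most $c$ Ferrers relations has a crossed pair.*

**Proof:** For a color $A$, let $R_A$ and $K_A$ be the sets of rows and columns in which $A$ occurs. Two colors are crossed exactly when their rectangles $R_A\times K_A$ intersect. Suppose that these rectangles are pairwise disjoint. Then every 0 in $R_A\times K_A$ has color $A$.

If this rectangle contained two diagonal positions $(i,i)$ and $(j,j)$, then $(i,j)$ and $(j,i)$ would have color $A$, violating the Ferrers condition. Hence the number $b$ of diagonal positions lying in no rectangle is at least $m-c\ge c$.

The sum $N$ of the indicator matrices of the rectangles has real rank at most $c$. Its entries are all 1, except for $b$ zeros on the diagonal. If $b=m$, then $N$ is the all-ones matrix minus the identity, which has rank $m>c$. If $b<m$, then the row space of $N$ contains the all-ones vector and $b$ unit vectors, so its rank is at least $b+1>c$. Either case is a contradiction. ∎

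We use the digraphs $M_{k,m}$ of [7]. The adjacency matrix is a $k$ by $k$ array of blocks of order $m$, with identity blocks on the diagonal, all-ones blocks above it, and zero blocks below it.

The positions strictly below the main diagonal form a Ferrers relation. So do the positions lying strictly below it after the order of the vertices within each block is reversed. Their union is the set of 0's, so $f(M_{k,m})\le2$. The poset $P(M_{k,m})$ consists of $k$ antichains of size $m$, each entirely below the next. It has width $m$ and height $k$.

**THEOREM 1.** *If $c\ge1$, $m\ge2c$, and $k>\binom c2$, then $f^*(M_{k,m})>c$. Consequently, for all $k\ge1$ and $m\ge2$,*
$$f^*(M_{k,m})>\min\{m/2,\sqrt{2k}\}.$$

**Proof:** Given Lemma 1, we argue as in [7, Theorem 6]. Suppose that $c$ colors suffice. Each diagonal block has a crossed pair, so some pair $A,B$ is crossed in two diagonal blocks. Choose a column $v$ containing both colors within the earlier block, and a row $u$ containing both colors within the later block.

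Let $(u',v)$ and $(u,v')$ be positions of color $A$ in these two blocks. Position $(u',v')$ holds a 1, so the Ferrers condition gives $(u,v)$ color $A$. The same reasoning gives it color $B$, a contradiction.

For the second statement, take $c=\lfloor\min\{m/2,\sqrt{2k}\}\rfloor$. ∎

## 3. HEIGHT AND DISJOINT FERRERS DIMENSION

For a relation $X$, an *$X$-chain* is a set of columns whose sets $X(v)$ are linearly ordered by inclusion. The *width* of $X$ is the least number of $X$-chains that partition the columns. The *height* of $X$ is the largest number of distinct sets $X(v)$ in an $X$-chain. The sets $\overline D(v)$ are the complements of the predecessor sets, so $\overline D$ has height $h(P(D))$ and, by Dilworth's Theorem, width $w(P(D))$.

We say that $Z$ has *profile* $(a_1,\ldots,a_r)$ if it is the disjoint union of relations $X_1,\ldots,X_r$, possibly empty, where $X_t$ has width at most $a_t$. The restriction of $X_t$ to an $X_t$-chain is Ferrers. Hence such a $Z$ has a partition into at most $\sum a_t$ Ferrers relations.

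A *level function* for $Z$ is a map $\lambda$ from the rows and columns to the positive integers such that $Z$ contains the *lower part*
$$\Lambda=\{(u,v):\lambda(u)>\lambda(v)\}.$$
Let $R_j$ and $K_j$ be the sets of rows and columns of level $j$; they may be empty. The $j$th *diagonal part* of $Z$ is its restriction to $R_j\times K_j$. The $j$th *upper part* is its restriction to $(R_1\cup\cdots\cup R_{j-1})\times K_j$.

The next lemma combines $q^2$ diagonal parts while multiplying their widths by only $q$. Square-root savings of this kind appear in the explicit colorings of $M_{k,m}$ in [7] and of complete graphs in [3].

**LEMMA 2.** *Let $q$ be a prime power, and let $Z$ have a level function with values in $\{1,\ldots,q^2\}$. Suppose that each diagonal part has profile $(a_1,\ldots,a_r)$ with $r\le q+1$, and each upper part has profile $(b_1,\ldots,b_s)$ with $s\ge1$. Then $Z$ has profile*
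$$(qa_1,\ldots,qa_r,\ q^2b_1,\ldots,q^2b_s).$$

**Proof:** Identify the levels, in any way, with the points of an affine plane of order $q$. Its lines form $q+1$ parallel classes of $q$ lines each. Number the classes $1,\ldots,q+1$. For $i>j$, the block $R_i\times K_j$ is contained in $Z$. Its *type* is the class of the line through $i$ and $j$.

Let $X_{j,1},\ldots,X_{j,r}$ and $Y_{j,1},\ldots,Y_{j,s}$ be the given pieces of the $j$th diagonal and upper parts. For $t\le r$, let $X_t$ consist of $\bigcup_jX_{j,t}$ and all blocks of type $t$. For $t\le s$, let $Y_t=\bigcup_jY_{j,t}$, except that $Y_1$ also receives all blocks of type greater than $r$. These $r+s$ relations partition $Z$.

The added blocks contribute the same rows to every column in $K_j$. Hence a $Y_{j,t}$-chain in $K_j$ is a $Y_t$-chain, and $Y_t$ has width at most $q^2b_t$.

Now fix $t\le r$ and a line $\ell$ of class $t$. For $j\in\ell$ and $v\in K_j$,
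$$X_t(v)=X_{j,t}(v)\cup\bigcup_{i\in\ell,\ i>j}R_i.$$
Thus an $X_{j,t}$-chain in $K_j$ is an $X_t$-chain. Moreover, if $j'\in\ell$, $j'>j$, and $v'\in K_{j'}$, then
$$X_t(v')\subseteq\bigcup_{i\in\ell,\ i\ge j'}R_i\subseteq X_t(v).$$
Choosing one such chain from each level on $\ell$ and taking the union therefore gives an $X_t$-chain. It follows that $a_t$ chains suffice for all the columns with levels on $\ell$. The $q$ lines of class $t$ partition the levels, so $X_t$ has width at most $qa_t$. ∎

To apply Lemma 2, we need levels for which the upper parts are simple. These come from the usual partition of a poset into antichains by height [10].

**LEMMA 3.** *If $F_1,F_2$ are Ferrers relations and $Z=F_1\cup F_2$ has height $h$, then $Z$ has a level function with values in $\{1,\ldots,h+1\}$ whose lower part contains $F_1\cap F_2$.*

**Proof:** For a column $v$, let $\lambda(v)$ be the largest $t$ for which there are columns with
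$$Z(v_1)\supsetneq\cdots\supsetneq Z(v_t)=Z(v).$$
For a row $u$, let $\lambda(u)=\min\{\lambda(v):(u,v)\notin Z\}$, or $h+1$ if this set is empty. If $(u,v)\notin Z$, then $\lambda(u)\le\lambda(v)$, so $\lambda$ is a level function.

Let $(u,v)\in F_1\cap F_2$, and consider any $v'$ with $(u,v')\notin Z$. For $i=1,2$, the row $u$ lies in $F_i(v)$ but not in $F_i(v')$, which forces $F_i(v')\subseteq F_i(v)$. Hence $Z(v')\subseteq Z(v)-\{u\}$, and so $\lambda(v')>\lambda(v)$. Since also $h+1>\lambda(v)$, we obtain $\lambda(u)>\lambda(v)$. ∎

**THEOREM 2.** *A union of two Ferrers relations that has height $h$ can be partitioned into at most $52\sqrt h$ Ferrers relations. In particular, $f(D)\le2$ implies $f^*(D)\le52\sqrt{h(P(D))}$.*

**Proof:** For each $a\ge0$, we construct a profile $\pi_a$ with at most $\max\{2,a\}$ entries. It will be valid for every union $Z=F_1\cup F_2$ of two Ferrers relations having a level function with values in $\{1,\ldots,4^a\}$ such that $F_1\cap F_2\subseteq\Lambda$. Let $W_a$ denote the sum of the entries of $\pi_a$.

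For $a\le3$, partition $Z$ into $F_1\cup\Lambda$ and $F_2-\Lambda$. The set $\Lambda(v)$ is constant on each $K_j$, so $K_j$ is a chain for both relations. We may take $\pi_a=(4^a,4^a)$, and then $W_a\le16\cdot2^a$.

For $a\ge4$, put $b=\lceil a/3\rceil$ and $q=2^b$. Note that $b\ge2$ and $2\le a-b\le2b\le q$. Grouping the levels into $q^2$ intervals of length $4^{a-b}$ gives a coarser level function. By induction, each of its diagonal parts has profile $\pi_{a-b}$, which has at most $a-b$ entries. Its upper parts avoid $F_1\cap F_2$, so they have profile $(1,1)$.

Lemma 2 now supplies a profile $\pi_a$ with at most $a-b+2\le a$ entries and with $W_a=2^bW_{a-b}+2\cdot4^b$. Since $b\le(a+2)/3$,
$$\frac{W_a}{2^a}\le\frac{W_{a-b}}{2^{a-b}}+2\cdot2^{(4-a)/3}.$$
Iterating until the index is at most 3 yields
$$\frac{W_a}{2^a}\le16+2\sum_{i\ge0}2^{-i/3}<26.$$

Finally, apply Lemma 3 and take the least $a$ with $4^a\ge h+1$. Then $2^a\le2\sqrt h$, so $W_a\le52\sqrt h$. ∎

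By Theorem 1, the minimum of this bound and the width bound is attained within a constant factor by $M_{k,m}$, for every height $k$ and width $m$. We obtain the main result by balancing long chains against small height, in the manner of Erdős and Szekeres [1].

**THEOREM 3.** *For every $n\ge2$, we have $n^{1/3}<g_2(n)\le27\,n^{1/3}$.*

**Proof:** Let $c=\lfloor n^{1/3}\rfloor$, $m=2c$, and $k=\binom c2+1$. The digraph $M_{k,m}$ has $c^3-c^2+2c$ vertices. This number is 2 when $c=1$ and at most $c^3$ when $c\ge2$, so it is at most $n$. Duplicate rows and columns until the order is $n$; this changes neither $f$ nor $f^*$. Theorem 1 gives $g_2(n)\ge c+1>n^{1/3}$.

For the upper bound, let $D$ have $n$ vertices and $f(D)\le2$, and put $H=n^{2/3}/9$. As long as the remaining columns contain a $\overline D$-chain with more than $H$ columns, remove it. At most $n/H=9n^{1/3}$ chains are removed, and the 0's in each form one Ferrers relation.

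On the remaining columns, if there are any, $\overline D$ is a union of two Ferrers relations and has height at most $H$. By Theorem 2,
$$f^*(D)\le9n^{1/3}+52\sqrt H<27\,n^{1/3}.\qquad ∎$$

No such bound holds for the next parameter in the string, since $f(M_{2,m})=2$ and $l(M_{2,m})=m$ for $m\ge3$ [7, Theorem 7].

## 4. BOUNDED FERRERS DIMENSION

When more than two Ferrers relations are present, we remove their overlaps one pair at a time. We make no attempt to optimize the exponent.

**THEOREM 4.** *For each fixed $d$ there exists $\varepsilon_d>0$ such that $g_d(n)=O(n^{1/2-\varepsilon_d})$.*

**Proof:** Say that a relation has *overlap at most $e$* if it is a union of at most $d$ Ferrers relations among which at most $e$ pairs intersect. This property passes to submatrices. Put $\delta_0=1/4$ and $\delta_{e+1}=\delta_e^2/2$. We prove the following by induction on $e$.

> There are constants $r_e,C_e\ge1$, depending only on $d$ and $e$, such that for all real $n\ge1$, every relation with at most $n$ columns and overlap at most $e$ is a disjoint union of $r_e$ relations of width at most $C_en^{1/2-\delta_e}$.

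The theorem follows from the case $e=\binom d2$. For $e=0$, take $r_0=d$ and $C_0=1$.

Assume the statement for $e$. Write $r,C,\delta$ for $r_e,C_e,\delta_e$, and put
$$\beta=1/2-\delta,\qquad L=n^\delta,\qquad H=n^{1-\delta}.$$
Let $Z=\bigcup F_i$ have overlap at most $e+1$. We may assume that $F_1$ meets $F_2$. We may also assume that $n$ is large, since bounded $n$ can be absorbed in $C_{e+1}$.

As long as possible, remove $(F_1\cup F_2)$-chains with exactly $\lceil H\rceil$ columns. At most $L$ chains are removed. On each of them, $F_1\cup F_2$ is a single Ferrers relation, so $Z$ has overlap at most $e$ there. Apply the induction hypothesis on each chain and unite corresponding pieces. The part of $Z$ in the removed columns becomes a disjoint union of $r$ relations of width at most
$$LC(2H)^\beta=O\!\left(n^{1/2-\delta/2+\delta^2}\right).$$
This is $O(n^{1/2-\delta^2/2})$, because $\delta\le1/4$.

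Let $Z'$ be the restriction of $Z$ to the remaining columns. There $F_1\cup F_2$ has height at most $H$. Lemma 3 gives a level function for $F_1\cup F_2$, and hence for $Z'$, with at most $H+1$ levels and with $F_1\cap F_2\subseteq\Lambda$.

Split each level into as few consecutive levels as possible having at most $\lceil L\rceil\le2L$ columns each, and put all its rows in the first of these. This does not change $\Lambda$, and the number of levels is now at most $H+1+n/L\le3H$. Any submatrix of $Z'$ that avoids $\Lambda$ has overlap at most $e$.

Let $s=\delta^{-2}$, which is an integer, and let $q$ be the least power of 2 with $q^{2s}\ge3H$. Add empty levels to make exactly $q^{2s}$. Since $n$ is large, $sr\le q$. We claim that for $0\le t\le s$, the restriction of $Z'$ to the rows and columns of any $q^{2t}$ consecutive levels is a disjoint union of $(t+1)r$ relations of width at most $Cq^{t+1}(2L)^\beta$.

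For $t=0$, the restriction avoids $\Lambda$ and has at most $2L$ columns, so the statement for $e$ applies. For $t\ge1$, group the levels into $q^2$ equal intervals. By the claim for $t-1$, each diagonal part splits into $tr$ relations of width at most $Cq^t(2L)^\beta$. Each upper part avoids $\Lambda$ and has at most $2Lq^{2t-2}$ columns. Since $\beta<1/2$, it splits into $r$ relations of width at most $Cq^{t-1}(2L)^\beta$. Lemma 2 proves the claim for $t$.

Take $t=s$ and use $q\le2(3H)^{1/(2s)}$. We find that $Z'$ is a disjoint union of $(s+1)r$ relations of width
$$O\!\left(H^{1/2+1/(2s)}L^{1/2-\delta}\right)=O\!\left(n^{1/2-\delta^2/2}\right).$$
This proves the statement for $e+1$, with $r_{e+1}=(s+2)r$. ∎

## 5. CATCH LEAFAGE

A graph is *chordal* if it has no chordless cycle of length at least 4. These are exactly the intersection graphs of subtrees of a tree [2]. The *leafage* $l(G)$ of a chordal graph $G$ is the least number of leaves in a host for such a representation [6]. We also use the Helly property: pairwise intersecting subtrees have a common vertex.

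Let $V_1,\ldots,V_m$ be the distinct predecessor sets of $D$. When $m=1$, a single edge serves as the host of a catch representation, so we assume $m\ge2$. Take new elements $z_1,\ldots,z_m$, and put $Q_j=V_j\cup\{z_j\}$. Let $G$ be the graph on $\bigcup Q_j$ in which two vertices are adjacent when they lie in a common $Q_j$.

A set $S$ *separates* $x$ and $y$ if they lie in different components of $G-S$. Define $G_D$ on $V(G)$ by joining two distinct vertices unless they are separated by a subset of some $Q_j$. This is a version of the completion along clique separators studied by Tarjan [12] and Leimer [5]. For a pair $x,y$, only the sets $Q_j-\{x,y\}$ need to be tested, so $G_D$ can be built in polynomial time.

**LEMMA 4.** *The graph $G_D$ is chordal and contains $G$, and the neighborhood of $z_j$ in $G_D$ is $V_j$.*

**Proof:** Adjacent vertices of $G$ cannot be separated, and $V_j$ separates $z_j$ from every vertex outside $Q_j$. This proves the last two assertions.

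Suppose that $G_D$ has a chordless cycle of length at least 4, and let $x,y$ be nonconsecutive vertices on it. Some set $S\subseteq Q_j$ separates them. No edge of $G_D$ joins different components of $G-S$, so $S$ contains an internal vertex of each of the two $x,y$-paths on the cycle. Since $S$ is a clique, these two vertices give a chord. ∎

**THEOREM 5.** *If $D$ has at least two distinct predecessor sets, then $l^*(D)=l(G_D)$. Consequently, catch leafage is computable in polynomial time.*

**Proof:** Consider a representation of $G_D$ by subtrees $S_x$. By the Helly property, the subtrees for the clique $Q_j$ have a common vertex $t_j$. For $u\in\bigcup V_i$, Lemma 4 shows that $t_j\in S_u$ if and only if $u\in V_j$.

Use $S_u$ as the source set of $u$, and use $t_j$ as the sink point of each vertex with predecessor set $V_j$. The vertices of $D$ without successors receive as source set a new vertex subdividing an edge of the host; the host has an edge because $z_1,z_2$ are nonadjacent. This is a catch representation, so $l^*(D)\le l(G_D)$.

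Conversely, take an optimal catch representation of $D$. For each $j$, *mark* the sink point $t_j$ of one vertex with predecessor set $V_j$. The marked vertices are distinct. Put $S_{z_j}=\{t_j\}$, and give each host vertex $t$ the label $B_t=\{x\in V(G):t\in S_x\}$. Then $B_{t_j}=Q_j$, and for each $x\in V(G)$ the subtree $S_x$ contains a marked vertex.

Delete unmarked leaves until none remain. Then contract every edge with two unmarked ends, uniting the labels. The resulting tree $T$ has at most $l^*(D)$ leaves, all marked, and each of its edges has a marked end. Each $x\in V(G)$ still occupies a subtree $S_x$.

We claim that the ends of each edge of $G_D$ share a label. Suppose that $S_x$ and $S_y$ are disjoint, and let $tt'$ be an edge on the path between them. Every vertex of $G$ outside $B_t\cap B_{t'}$ has its subtree in one component of $T-tt'$, and adjacent vertices of $G$ have intersecting subtrees. Hence $B_t\cap B_{t'}$ separates $x$ and $y$. One of $t,t'$ is marked, so this set lies in some $Q_j$. Thus $xy\notin E(G_D)$, proving the claim.

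Next replace each unmarked vertex $t$ by the labeled host of a subtree representation of the chordal graph $G_D[B_t]$, using a single vertex if $B_t$ is empty. Each former neighbor of $t$ is a marked vertex $t_j$. By the Helly property, the clique $B_t\cap Q_j$ lies in the label of some vertex of the inserted tree; join $t_j$ to that vertex.

In the new tree, each $x$ again occupies a subtree, each label is a clique of $G_D$, and each edge of $G_D$ lies in a label. We therefore have a representation of $G_D$.

Finally, delete unmarked leaves again until none remain. Since each $S_x$ contains a marked vertex, the label of an unmarked leaf is contained in that of its neighbor. The deletions thus preserve the representation. A marked vertex that was not a leaf of $T$ lay between two other marked vertices, and it still does. Hence every leaf of the final tree was a leaf of $T$, and $l(G_D)\le l^*(D)$.

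Habib and Stacho [4] compute the leafage of a connected $N$-vertex chordal graph in time $O(N^3)$. The graph $G_D$ has at most $2n$ vertices, and adding a dominating vertex makes it connected without changing its leafage. The last assertion follows. ∎

The order of $g_d(n)$ for $d\ge3$ remains open. Theorems 3 and 4 place it between $n^{1/3}$ and $n^{1/2-\varepsilon_d}$. Is $g_d(n)=n^{1/3+o(1)}$ for every fixed $d\ge3$?
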